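# Diffraction and universal level statistics in the Sinai billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** The disc of the Sinai billiard is given a random mixed boundary condition, which can be confined to nearly tangent rays and which vanishes in the classical limit. Its strength is the phase volume of diffraction $\alpha$. We compute the ensemble mean density of levels and unfold the spectrum with it. We prove that the number of levels in an interval of length $u$ then differs from that of the circular orthogonal ensemble by at most $2u/\sqrt\alpha+o(1)$ on average. If $\alpha$ diverges, however slowly, a typical single realization has all the correlation functions of the Gaussian orthogonal ensemble. In particular its form factor is universal on both sides of the Heisenberg time. If $\alpha\to0$, level repulsion is absent. The billiard with pure Dirichlet walls is not covered.

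Level statistics is called universal here if, after unfolding to unit mean density, every correlation function tends at high energy to that of the Gaussian orthogonal ensemble (GOE). The units are $\hbar=2m=1$.

## I. Formal derivation

Miller [1] argued that diffraction of rays tangent to the disc produces the $\tau^2$ term of the form factor of the Sinai billiard. In his theory the effect depends on one number, the phase volume of diffraction $\alpha\sim(kR)^{1/3}$. To treat this mechanism to all orders, we add a diffracting element whose phase volume can be chosen freely.

The billiard $\Omega$ is a square of side $2a$ with a concentric disc of radius $R<a$ removed. Let $H=-\nabla^2$ with Dirichlet conditions have levels $E_j$ and real orthonormal eigenfunctions $\phi_j$. The mean spacing is $\Delta=4\pi/|\Omega|$. We fix $\epsilon>0$, consider the window $J=[k^2,(1+\epsilon)k^2]$, and let $k\to\infty$. By Weyl's law, $J$ contains $N+o(N)$ levels, where $N=|J|/\Delta$.

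Let $e_l$ be the real orthonormal harmonics on the circle, cosines for $l\ge0$ and sines for $l<0$. Fix a smooth, real, even function $b\not\equiv0$ with compact support in $(-1,1)$. The $M\asymp k$ harmonics with $b(l/kR)\neq0$ are called channels. If $b$ is concentrated near $\pm1$ and $\epsilon$ is small, they describe rays as close to tangency as we wish.

We keep the Dirichlet condition on the square. On the circle we impose a matrix version of the mixed condition of Ref. [2]:
$$\psi=BLB\,\partial_r\psi,\qquad B=\mathrm{diag}(B_l),\qquad B_l=\sqrt{\gamma/k}\;b(l/kR).\tag{1}$$
The real symmetric $M\times M$ matrix $L$ is the same for all energies in $J$. Its probability density is proportional to $\det(1+L^2)^{-(M+1)/2}$. Equivalently [3],
$$V=-(1+iL)(1-iL)^{-1}$$
is distributed according to the circular orthogonal ensemble (COE). Averages over $L$ are written $\langle\cdot\rangle$. The problem is self-adjoint with discrete spectrum, since it is defined by the form $\int|\nabla\psi|^2+f^\dagger L^{-1}f$ on functions with boundary value $Bf$.

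We assume throughout that $\gamma=\gamma(k)>0$ tends to zero, and put
$$\Gamma(E)=\frac{\gamma kR\Delta}{\pi}\int b^2(\mu)\sqrt{E/k^2-\mu^2}\,d\mu,\qquad \alpha=\frac{4\pi\Gamma(k^2)}{\Delta}.\tag{2}$$
Both are of order $\gamma k$, and $\Gamma$ increases with $E$.

The following interpretation is not used in the proofs. To leading order, a wave in channel $l$ is reflected nonspecularly with probability $4B_l^2\sqrt{k^2-l^2/R^2}=O(\gamma)$. The sum of these probabilities is $\alpha$, so $\alpha$ is the added phase volume of diffraction. It is also the ratio of the Heisenberg time $2\pi/\Delta$ to the diffraction time $1/(2\Gamma)$.

Below, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms. All estimates are uniform over $J$.

For a vector $f$ of channel amplitudes, let $\psi_f$ solve $(\nabla^2+z)\psi_f=0$, with value $Bf$ on the circle and zero on the square. Define $F(z)f=B\partial_r\psi_f$ and $w_j=B\partial_r\phi_j$, the derivatives being taken at $r=R$. Green's formula shows that $F$ is symmetric, that $(\phi_j,\psi_f)=w_j^Tf/(E_j-z)$, and that
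$$F(z)-F(z')=(z-z')\sum_j\frac{w_jw_j^T}{(E_j-z)(E_j-z')}.\tag{3}$$
For real $E$ the matrix $S=(1+iF)(1-iF)^{-1}$ is symmetric and unitary. Being bounded, it is analytic also at the poles of $F$.

Condition (1) reads $f=LFf$, and $1-VS=2(1-iL)^{-1}(1-LF)(1-iF)^{-1}$. The levels $\mathcal E_i$ are therefore the roots of
$$\det[1-VS(E)]=0,\tag{4}$$
with multiplicity $\dim\ker(1-VS)$.

The energies $E=E_j$ need a separate remark. By Green's formula, the pairs $(f,B\partial_r\psi)$ at such an energy lie in a fixed Lagrangian subspace, and the graph of $L$ is almost surely transversal to it. Only Dirichlet eigenfunctions with $B\partial_r\phi=0$ survive there. We include a basis of these dark states among the $\phi_j$ and omit them from the statistics. We shall see that $J$ contains only $o(N)$ of them.

By (3), the Wigner–Smith delay matrix is
$$Q=-iS^\dagger S'=2\sum_jx_jx_j^\dagger,\qquad x_j(z)=\frac{[1+iF(z)]^{-1}w_j}{E_j-z}.\tag{5}$$
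The rest of this section evaluates $Q$.

Conservation of the particle number gives a bound on each term of (5). Let $\operatorname{Im}z<0$ and $F_j=F-w_jw_j^T/(E_j-z)$. By (3), both $1+iF$ and $1+iF_j$ have Hermitian part at least $1$, so their inverses are contractions. Put $\zeta=w_j^T(1+iF_j)^{-1}w_j$ and $g=(E_j-z+i\zeta)^{-1}$. Then
$$x_j=g\,(1+iF_j)^{-1}w_j,\qquad \operatorname{Re}\zeta\ge\|(1+iF_j)^{-1}w_j\|^2.$$
Hence $\|x_j\|^2\le-\operatorname{Im}g$ and $|g|\le1/|\operatorname{Im}z|$. It follows that $g$ is the Stieltjes transform of a positive measure of mass at most one. So $x_j$ belongs to the Hardy space of the lower half-plane, and
$$\int_{-\infty}^{\infty}\|x_j(E)\|^2dE\le\pi.\tag{6}$$

Next we express $F$ through the interior of the billiard. Variables separate in the annulus $R\le r\le a$. For $E\in J$ and a channel $l$, the radial momentum $p_l(r)=\sqrt{E-l^2/r^2}$ is of order $k$ throughout the annulus. Let $c_l$ and $s_l$ be the radial solutions whose value and derivative at $R$ are $(1,0)$ and $(0,1)$. There are no turning points, so the Liouville–Green estimates give, uniformly,
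$$c_l=O(1),\qquad s_l=O(1/k),\qquad c_l'(r)=-p_l(r)p_l(R)s_l(r)+O(1).\tag{7}$$

Take a smooth $\chi(r)$ equal to $1$ near $R$ and to $0$ near and beyond $a$. Define
$$\Lambda f=\chi\sum_lB_lf_lc_le_l,\qquad G=(\nabla^2+E)\Lambda,\qquad G_z=G+(z-E)\Lambda.$$
Explicitly, $Gf=\sum_lB_lf_l[2\chi'c_l'+(\chi''+\chi'/r)c_l]e_l$. Therefore
$$\|\Lambda\|^2=O(\gamma/k),\qquad\|G\|^2=O(\gamma k).\tag{8}$$
By Green's formula, a solution of $(\nabla^2+z)\psi=0$ obeys $B\partial_r\psi=G_z^T\psi$. Also $\psi_f=\Lambda f+(H-z)^{-1}G_zf$. Thus, for every $j$,
$$w_j=G_{E_j}^T\phi_j,\qquad F(z)=G_z^T\Lambda+G_z^T(H-z)^{-1}G_z.\tag{9}$$

For a level $E_j\in J$, build $\Lambda$ and $G$ with $E=E_j$. Then $\|w_j\|^2=O(\gamma k)$. In the annulus, the $l$-th partial wave of $\phi_j$ is $B_l^{-1}(w_j)_l\,s_l(r)$. Substituting (7) into $Gw_j$ gives
$$Gw_j=\gamma k\,A\phi_j+O(\gamma).\tag{10}$$
Here $A$ is a self-adjoint quantization, with small parameter $1/k$, of the symbol
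$$\sigma(x,\xi)=-2\chi'(r)\,b^2(\ell/R)\sqrt{(|\xi|^2-\ell^2/r^2)(|\xi|^2-\ell^2/R^2)},\qquad \ell=[x\times\xi]_z .$$
The symbol is cut off smoothly outside a small neighbourhood of $1\le|\xi|^2\le1+\epsilon$, and $A$ is supported away from the walls. In writing $\sigma$ we replaced $E_j/k^2$ by $|\xi|^2$. The difference of the two symbols vanishes on the energy shell, so this changes $A\phi_j$ by $O(1/k)$.

Let $\bar\sigma$ be the average of $\sigma$ over the shell $|\xi|^2=E/k^2$. At fixed $x$, each value of $\ell$ corresponds to two directions $\theta$ of $\xi$, and $|d\ell|=r\sqrt{|\xi|^2-\ell^2/r^2}\,d\theta$. Since $\int\chi'dr=-1$, we find $\gamma k\bar\sigma=\Gamma(E)$.

We now quote three facts.

1. The billiard flow $\Phi_t$ is ergodic [4].
2. For any semiclassical pseudodifferential operator $A$ with principal symbol $\sigma$, compactly supported inside $\Omega$, and any $h\in C_c^\infty$,
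$$(2\pi/k)^2\sum_jh(E_j/k^2)(\phi_j,A\phi_j)\to\int h(|\xi|^2)\,\sigma\,dx\,d\xi .\tag{11}$$
3. Suppose that $A$ is also compactly microlocalized away from the closed null set of points which reach a corner or a tangency within time $\pm T$. Then for $|t|\le T$ the operator $A(t)=e^{itH/k}Ae^{-itH/k}$ is pseudodifferential away from the walls, with symbol $\sigma\circ\Phi_t$.

The last two are the local Weyl law and Egorov's theorem for billiards; see Ref. [5], and Sec. 2 and Appendix A of Ref. [6].

Apply (11) to $AA(t)$. The part $A_0$ of $A$ near the null set contributes arbitrarily little, by (11) for $A_0^\dagger A_0$. Let $A_T$ and $\sigma_T$ be the averages of $A(t)$ and $\sigma\circ\Phi_t$ over $0\le t\le T$, and let $\bar\sigma_j$ be $\bar\sigma$ at $E_j$. Expanding the square, we obtain
$$(2\pi/k)^2\sum_jh(E_j/k^2)\|(A_T-\bar\sigma_j)\phi_j\|^2\to\int h\,|\sigma_T-\bar\sigma|^2dx\,d\xi .$$
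By ergodicity, the right side tends to zero as $T\to\infty$.

Let $\Pi_j$ project on the Dirichlet states with $|E_i-E_j|\le\sqrt\gamma\,k$. Then $\|\Pi_j(A-A_T)\phi_j\|\le T\sqrt\gamma\,\|A\|$. Letting first $k$ and then $T$ grow, we get
$$\sum_{E_j\in J}\|\Pi_j(A-\bar\sigma_j)\phi_j\|^2=o(N).$$
This is the near-diagonal form of quantum ergodicity, due to Zelditch [7] for closed manifolds. It implies that the summand tends to zero uniformly over all but $o(N)$ of the levels in $J$. Call these levels good. For them, (10) becomes
$$Gw_j=\Gamma(E_j)\phi_j+\eta_j,\qquad\|\Pi_j\eta_j\|=o(\gamma k),\qquad\|\eta_j\|=O(\gamma k).\tag{12}$$
In particular,
$$\Gamma_j\equiv\|w_j\|^2=(\phi_j,Gw_j)=\Gamma(E_j)(1+o(1)),$$
so good levels are not dark.

For a good level put $z_j=E_j-i\Gamma_j$. By (8), (9) and $\|(H-z_j)^{-1}\|\le1/\Gamma_j$,
$$F(z_j)=G^T(H-z_j)^{-1}G+O(\gamma).$$
Splitting $\eta_j$ with $\Pi_j$ gives $\|(H-z_j)^{-1}\eta_j\|=o(1)+O(\sqrt\gamma)$. Since $\|G\|=O(\|w_j\|)$, Eq. (12) yields
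$$iF(z_j)w_j=w_j+o(\|w_j\|).\tag{13}$$

Equation (13) has two consequences. First, multiply it by $w_j^T$, take the real part and use (3). The term $i=j$ accounts exactly for the leading order, so
$$\sum_{i\ne j}\frac{(w_i^Tw_j)^2}{(E_i-E_j)^2+\Gamma_j^2}=o(1).\tag{14}$$

Second, compare $x_j$ with the Breit–Wigner amplitude $y_j=w_j/(E_j-E+i\Gamma_j)$, for which $\int\|y_j\|^2dE=\pi$. By (13), $[1+iF(z_j)]^{-1}w_j=w_j/2+o(\|w_j\|)$. Cauchy's formula then gives
$$\int y_j^\dagger x_j\,dE=\frac{2\pi}{\Gamma_j}\,w_j^T[1+iF(z_j)]^{-1}w_j=\pi+o(1).$$
Together with the conservation law (6), this forces $\int\|x_j-y_j\|^2dE=o(1)$.

The other terms of (5) are negligible in $J$. The levels in $J$ which are not good, and those outside $J$ but within distance $k$ of it, number $o(N)$. Each of them obeys (6). For the remaining levels, use (9) with $\Lambda$ and $G$ built at the running energy $E$. Both operators have rank at most $M$, so
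$$\sum_{|E_j-E|\ge k}\|x_j(E)\|^2\le 2k^{-2}\|G\|_2^2+2\|\Lambda\|_2^2=O(\gamma).$$
The integral of this over $J$ is $o(N)$. Since $\|xx^\dagger-yy^\dagger\|_1\le\|x-y\|(\|x\|+\|y\|)$, we conclude that
$$\int_J\|Q-Q_0\|_1\,dE=o(N),\qquad Q_0=2\sum_{j\ \mathrm{good}}y_jy_j^\dagger.\tag{15}$$

Take the trace in (15). Replacing $\Gamma_j$ by $\Gamma(E_j)$ and restoring the omitted levels costs $o(N)$. Hence
$$\int_J\Big|\frac{\operatorname{tr}Q}{2\pi}-\rho_\Gamma\Big|\,dE=o(N),\qquad \rho_\Gamma(E)=\sum_{E_j\in J}\frac{\Gamma(E_j)/\pi}{(E-E_j)^2+\Gamma(E_j)^2}.\tag{16}$$
Furthermore, with sums over good levels,
$$\int\|Q_0\|_2^2\,dE=4\pi\sum_{i,j}\frac{(\Gamma_i^{-1}+\Gamma_j^{-1})(w_i^Tw_j)^2}{(E_i-E_j)^2+(\Gamma_i+\Gamma_j)^2}=(1+o(1))\sum_j\frac{2\pi}{\Gamma_j},$$
because (14) removes the terms $i\ne j$. The Cauchy–Schwarz inequality, (2) and (15) now give, for $\alpha\ge1$,
$$\int_J\|Q\|_2\,dE\le2\pi N\Big(\sqrt{2/\alpha}+o(1)\Big).\tag{17}$$

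## II. Level statistics

We first derive exact relations for the roots of (4). They use only that $S$ is analytic, symmetric and unitary with $Q\ge0$, and that the COE is invariant under $V\to WVW^T$ for every unitary $W$.

Let $U(x)$ be a piecewise analytic path of symmetric unitary matrices from $U_0$ to $U_1$, and let $Q_U=-iU^\dagger U'$. The eigenphases $\theta_q$ of $VU$ can be followed analytically. Each $\theta_q'$ is the expectation of $Q_U$ in the corresponding eigenvector. The signed number of their passages through multiples of $2\pi$ is
$$\nu_U=\frac1{2\pi}\Big[\int\operatorname{tr}Q_U\,dx+\Theta(VU_0)-\Theta(VU_1)\Big],\tag{18}$$
where $\Theta$ is the sum of the eigenphases taken in $[0,2\pi)$. Averaging first over a uniform overall phase of $V$, we find
$$\langle\nu_U\rangle=\frac1{2\pi}\int\operatorname{tr}Q_U\,dx,\qquad\langle|\nu_U|\rangle\le\frac1{2\pi}\int\Big\langle\sum_q|\theta_q'|\Big\rangle dx .$$

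At fixed $x$ write $U=Y^2$, with $Y$ symmetric and unitary. Then $VU$ is similar to the COE matrix $YVY$, whose eigenvectors $o_q$ form a uniformly distributed real frame. We have $\theta_q'=o_q^TXo_q$, where $X=YQ_UY^{-1}=-iY^{-1}U'Y^{-1}$. This matrix is Hermitian and symmetric, hence real. If it is traceless, the mean of $(o^TXo)^2$ over the unit sphere is $2\|X\|_2^2/[M(M+2)]$. Therefore
$$\langle|\nu_U|\rangle\le\frac1{\sqrt2\,\pi}\int\|Q_U\|_2\,dx\qquad\text{if }\operatorname{tr}Q_U\equiv0.\tag{19}$$

For $U=S$ no eigenphase decreases, so $\nu_S$ is the number $n$ of levels in the interval $(E_0,E_1]$ traversed. The mean staircase is thus exactly
$$\bar N(E)=\frac1{2\pi}\int_{k^2}^E\operatorname{tr}Q\,dE'.$$
We unfold the levels in $J$ by $u_i=\bar N(\mathcal E_i)$. By (16), the mean density $\bar N'$ is asymptotically the Dirichlet spectrum smoothed over the width $\Gamma$, and the unfolded window has length $N+o(N)$.

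Put $u=\bar N(E_1)-\bar N(E_0)$. By (18), $n$ depends only on the ends of the path and on its total phase. We may therefore replace the path by two others in succession.

The first is $e^{it}S(E_0)$ with $0\le t\le2\pi u/M$. It contributes the number $\tilde n(u)$ of eigenphases of $VS(E_0)$ in $[-2\pi u/M,0)$ modulo $2\pi$. As a function of $u$, this is exactly the counting function of an unfolded COE spectrum.

The second is $e^{2\pi i[\bar N(E_1)-\bar N(E)]/M}S(E)$ with $E_0\le E\le E_1$. Its matrix $Q_U$ is the traceless part of $Q$. By (19),
$$\big\langle|n-\tilde n(u)|\big\rangle\le\frac1{\sqrt2\,\pi}\int_{E_0}^{E_1}\|Q\|_2\,dE.\tag{20}$$

We also need to exclude rare large clusters of levels. We adapt the resampling proof of the Minami estimate given in Ref. [8]. By invariance of the COE, we may take $S(E_0)=1$ and $S(E_1)=e^{i\beta}$ with $\beta$ diagonal. Since $Q\ge0$, we can choose $\beta_q\ge0$ with $\sum_q\beta_q=2\pi u$. We may also replace $V$ by $e^{i\omega/2}Ve^{i\omega/2}$, where $\omega$ is diagonal with independent entries uniform on $[0,2\pi)$. Then
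$$n=Z(\omega+\beta)-Z(\omega),\qquad Z(\omega)=\frac1{2\pi}\Big[\sum_q\omega_q-\Theta(Ve^{i\omega})\Big].$$
By (18), $Z$ is nondecreasing in each $\omega_q$, and it grows by one when $\omega_q$ grows by $2\pi$.

Raising the coordinates one at a time gives $n=\sum_qn_q$ with integers $n_q\ge0$. The average of $n_q$ over $\omega_q$ alone is $\beta_q/2\pi$. Let $n^{(q)}$ be the value of $n$ when $\omega_q$ is replaced by an independent copy. Both terms in $n$ then move in the same direction by at most one, so $n-1\le n^{(q)}$. For the falling factorials $(n)_m=n(n-1)\cdots(n-m+1)$ it follows by induction that
$$\langle(n)_m\rangle\le\sum_q\big\langle n_q\,(n^{(q)})_{m-1}\big\rangle=u\,\langle(n)_{m-1}\rangle\le u^m.\tag{21}$$

Now let $v=\bar N(E_0)$ be uniformly distributed over the unfolded window, and denote this average by a bar. A given energy lies in $(E_0,E_1]$ with probability at most $u/(N+o(N))$. Inserting (17) into (20) proves the first result for $\alpha\ge1$. For $\alpha<1$ it is trivial, since both counts have mean $u$.

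> **(A)** For every $\alpha=o(k)$ and every fixed $u$, the number $n$ of unfolded levels in $(v,v+u]$ and the COE count $\tilde n(u)$ satisfy
> $$\overline{\big\langle|n-\tilde n(u)|\big\rangle}\le\frac{2u}{\sqrt\alpha}+o(1).\tag{22}$$

Suppose that $\alpha\to\infty$. As $M\to\infty$, the unfolded COE converges to the bulk process of the GOE. This process is stationary, and it is mixing because its Pfaffian kernel decays [9]. Let $R_m$ be its correlation functions. Applying (22) to finitely many values of $u$ shows that the levels seen from $v$ converge in law to this process. By (21), the moments of all local counts are bounded.

To remove the ensemble average, take a continuous $h$ of compact support and consider
$$\Sigma_h=\frac1N\sum_{i_1,\dots,i_m\ \mathrm{distinct}}h(u_{i_2}-u_{i_1},\dots,u_{i_m}-u_{i_1}),\qquad I_h=\int h(y)R_m(0,y)\,d^{m-1}y.$$
Let $X_\lambda(v)$ be the same sum restricted to $v<u_{i_1}\le v+\lambda$, with $1/\lambda$ in place of $1/N$. Then $\Sigma_h=N^{-1}\int X_\lambda\,dv$. The ends of the window are negligible by (21), so
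$$\langle|\Sigma_h-I_h|\rangle\le\overline{\langle|X_\lambda-I_h|\rangle}+o(1).$$
At fixed $\lambda$, convergence in law and bounded moments make the right side tend to its value for the GOE process. That value tends to zero as $\lambda\to\infty$, by the ergodic theorem. The same argument applies to continuous, compactly supported functions of any number of consecutive spacings.

Define the form factor by $K(\tau)=N^{-1}|\sum_ie^{2\pi i\tau u_i}|^2$. Its integral against a smooth weight of compact support is a sum over pairs of levels with a rapidly decreasing test function. By (21), the product of the counts in two unit intervals has mean at most $2$, so distant pairs are uniformly negligible. We have proved the main result.

> **(B)** Let $\alpha\to\infty$, however slowly, with $\alpha=o(k)$. Then $\langle|\Sigma_h-I_h|\rangle\to0$ for every $m$ and every continuous $h$ of compact support. The joint distributions of consecutive spacings in a single realization converge in probability to those of the GOE. After integration against any weight in $C_c^\infty(0,\infty)$, and in probability,
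> $$K(\tau)\to K_{\rm GOE}(\tau)=\begin{cases}2\tau-\tau\ln(1+2\tau),&\tau\le1,\\[1mm] 2-\tau\ln\dfrac{2\tau+1}{2\tau-1},&\tau\ge1.\end{cases}\tag{23}$$

The unfolding is locally linear. To see this, fix $\lambda$ and let $J_v$ be the energy interval which unfolds to $[v,v+\lambda]$. For all but a fraction $o(1)$ of the values of $v$, two things hold. By (16), $\int_{J_v}|\bar N'-\rho_\Gamma|\,dE=o(1)$. Also $\rho_\Gamma\ge\alpha^{-1/2}$ at the left end of $J_v$, because the energies where this fails carry a mean number of levels at most $|J|\alpha^{-1/2}+o(N)$.

Now $|\rho_\Gamma'|\le\rho_\Gamma/\Gamma(k^2)$. Hence $|J_v|=O(\lambda\sqrt\alpha)=o(\Gamma)$, and $\rho_\Gamma$ is constant on $J_v$ up to a factor $1+o(1)$. In the spacing distributions we may therefore replace $u_{i+1}-u_i$ by $\rho_\Gamma(\mathcal E_i)(\mathcal E_{i+1}-\mathcal E_i)$.

The factor $\rho_\Gamma$ can in turn be replaced by $1/\Delta$ if $J$ can be cut into cells $C$ of length $o(\Gamma)$ with
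$$\sum_C\Big|\#\{E_j\in C\}-|C|/\Delta\Big|=o(N).\tag{24}$$
Indeed, moving a level inside its cell changes its Lorentzian by $o(1)$ in $L^1$, so (24) gives $\int_J|\rho_\Gamma-1/\Delta|\,dE=o(N)$.

The periodic trajectories have measure zero, so the two-term Weyl law holds [10]:
$$\#\{E_j\le E\}=E/\Delta-|\partial\Omega|\sqrt E/4\pi+o(\sqrt E).$$
It gives (24) for cells of length $\delta_kk$, with some sequence $\delta_k\to0$. This proves the next statement.

> **(C)** Under the assumptions of (B), the ratios $(\mathcal E_{i+2}-\mathcal E_{i+1})/(\mathcal E_{i+1}-\mathcal E_i)$, which involve no unfolding, have the GOE distribution in the limit. So do the spacings $(\mathcal E_{i+1}-\mathcal E_i)/\Delta$ whenever (24) holds, and in particular whenever $\gamma/\delta_k\to\infty$.

Finally, let $\alpha$ be small. The Dirichlet states odd in $x$ and even in $y$ are degenerate with those even in $x$ and odd in $y$. Each class has $N/4+o(N)$ levels in $J$, so there are at most $3N/4+o(N)$ distinct $E_j$.

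Surround each of them by an interval of length $s\Delta$. By (16), the mean number of levels $\mathcal E_i$ in the union of these intervals is at least $N[1-O(\alpha/s)-o(1)]$. The pigeonhole principle gives the following converse to (C).

> **(D)** For fixed $s>0$, the mean number of spacings not exceeding $s\Delta$ is at least $N[\tfrac14-O(\alpha/s)-o(1)]$. The GOE value is $N\,O(s^2)$. So the spacings in units of $\Delta$ are not universal if $\alpha$ stays below a sufficiently small constant.

## III. General discussion

Ref. [1] gave a heuristic calculation of one interference correction, valid for $\tau\ll1$. For the boundary condition (1), Eq. (23) contains all orders and the region beyond the Heisenberg time, and (B) gives all higher correlations. The expansion of (23) is $2\tau-2\tau^2+2\tau^3-\dots$. The series $2\tau-\tau^2+\tau^3/2$ quoted as universal in Ref. [1] is that of $2K_{\rm GOE}(\tau/2)$.

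Ref. [1] also suggested that a chaotic system may fail to be universal if its diffraction time is too long. In our model it is enough that this time be small compared with the Heisenberg time. One may take $\alpha=\ln\ln k$, a vanishing fraction of the natural phase volume $(kR)^{1/3}$. The only dynamical property used for (A) and (B) is ergodicity.

For clean chaotic systems, sums over correlated periodic orbits have produced the $\tau^2$ term [11], the full series [12] and the region $\tau>1$ [13]. These calculations give no bound on the omitted orbits. Averaging over systems with a common classical limit was proposed by Zirnbauer [14], and billiards with diffusely scattering walls were treated by the ballistic $\sigma$-model [15].

The closest rigorous result is that of Moy [16]. For Anosov systems with a classically vanishing random perturbation, he proves GOE fluctuations of a smoothed counting function, at times up to a constant times $|\ln\hbar|$. His perturbations can be local potentials, which is an advantage over (1). Mesoscopic variances are also known for random hyperbolic surfaces [17] and quantum graphs [18]. These results correspond to the linear term of the form factor, and do not reach the scale of the level spacing.

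On that scale, GOE statistics has been proved for random regular graphs [19], where the whole system is random. It is also known for a fixed matrix plus a small Gaussian matrix of full rank, assuming regularity of the initial spectrum [20]. I know of no earlier proof for a billiard with a classically vanishing perturbation. Result (B) needs no assumption on the Dirichlet spectrum.

Two ideas used above have earlier sources. The solvability of Lorentzian disorder goes back to Lloyd [21] and, for matrices, to Brouwer [3]. The correspondence between levels and eigenphases was argued by Doron and Smilansky [22], and proved by Berkolaiko and Winn [23] for graphs whose bond lengths tend to a common value. The steps added here are inequality (20), which allows very unequal delay times, and the evaluation (15)–(17) of the delay matrix from ergodicity.

The results have three limitations. First, they do not prove the conjecture of Bohigas, Giannoni and Schmit [24] for pure Dirichlet walls. The added diffraction is random, nonlocal along the circle and spread over $M\asymp k$ channels, whereas the natural one is deterministic and occupies about $(kR)^{1/3}$ channels. Second, the terms $o(1)$ come without a rate, and the crossover at $\tau\sim1/\alpha$ proposed in Ref. [1] is not resolved. Third, for slowly growing $\alpha$, unfolding by the constant $\Delta$ rests on condition (24).

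In summary, random diffraction of any divergent phase volume $\alpha=o(k)$ makes the unfolded level statistics of the Sinai billiard universal, although it vanishes in the classical limit.
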